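\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[authoryear]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{excont}{Example \ref{ex:running}}

\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\plow}{\underline{p}}
\newcommand{\avg}[1]{\left\langle #1 \right\rangle}

\title{\bf Simple Proofs for Price Cycles in Ridesharing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ridesharing drivers who log off together to trigger a surge can set off a price cycle. Yu, Ma and Wierman showed that such a cycle can be a Nash equilibrium, and that in sufficiently dense markets it pays drivers less than the socially optimal steady state. We give short proofs of both statements. The equilibrium property follows by conditioning on a driver's first trip offer. The payoff comparison follows from one conservation identity and Jensen's inequality. The latter proof also shows that the density assumption is unnecessary.
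\end{abstract}

\section{Introduction}

Ridesharing platforms raise prices when few drivers are online. Drivers in a region can exploit this by switching off their apps together and returning once the fare has climbed. Their return pushes the fare down again, and the pattern repeats. \citet{YMW}, henceforth YMW, introduced a continuous time model of these \emph{price cycles}. Their main result has two parts: a cycle can be an equilibrium among drivers (their Theorem~4.2), and yet, if the market is dense, it leaves drivers collectively worse off (their Theorem~4.3).\footnote{All numbering and all descriptions of YMW's proofs refer to the arXiv version.}

The original proofs track a driver's optimal value function and the market's trajectory through the state space. We ask how much of this is needed:
\begin{enumerate}[label=(\roman*)] \itshape
  \item Can the equilibrium be verified without analyzing the value function?
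  \item Can payoffs be compared without locating the trajectory?
  \item Does the drivers' loss depend on the market being dense?
\end{enumerate}

\subsection{Contributions}

The answers are yes, yes and no. We prove both parts of the main result directly from the definitions, under hypotheses no stronger than the original ones.

\paragraph{The Model}
We use YMW's model. Non-atomic drivers and riders enter one region at constant rates, waiting is costly, and pick-ups are faster when more drivers are online. In a cycle, all drivers are offline while the price rises and online while it falls. The benchmark is the socially optimal steady state (SOSS).

\paragraph{Main Results}
For the equilibrium result, YMW derive a nonlinear differential equation for the optimal continuation payoff, assuming that drivers switch status finitely often in bounded time. They then exclude two cases by contradiction, using a comparison of solutions. We show directly that a trip in hand is worth at least as much as any plan for waiting, so that taking the first offer is optimal (Theorem~\ref{thm:equilibrium}). No value function or restriction on switching is involved.

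For the payoff result, YMW bound waiting costs and trip earnings separately. The first bound rests on a phase-plane analysis of the pricing policy. The second rests on the density condition and on an integral inequality, proved by Taylor expansion on ever finer partitions. We instead charge the waiting cost to the trips. Each trip then carries exactly the time cost that the SOSS minimizes, which removes both the phase-plane analysis and the density condition. The integral inequality takes one line. The conclusion holds for every cycle that clears the market, in equilibrium or not, and comes with an explicit lower bound on the loss (Theorem~\ref{thm:payoff}).

\subsection{Related Work}

The closest work is YMW, to whom the model, the sufficient conditions for equilibrium, the running example and the price floor argument are due. We know of no other proofs of their theorems. Collective withholding of supply is studied in different models by \citet{Schroeder}, who also find its signature in price data, and by \citet{Tripathy} and \citet{Bai}.

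Our tools are classical. The driver's problem is one of optimal stopping at Poisson times, as in \citet{DupuisWang}. In a stationary environment, her payoff is her trip earnings minus her cost of time divided by her dispatch rate. This formula appears in \citet{Castro} and motivates the function $h$ of YMW; we use a time-varying form of it as an upper bound. Our conservation identity is a relative of Little's law \citep{Little}.

YMW's assumption on rider values, convexity of $1/(1-F)$, is a known form of the regularity condition of \citet{Myerson}; see \citet{Ewerhart}. That selling at an uneven rate cannot raise revenue under this condition is a standard consequence of Jensen's inequality \citep{GvR}. The particular inequality we need is YMW's Lemma~E.1, whose proof already weights time by demand. We reprove it by applying Jensen's inequality to those weights directly.

\section{Model \& Preliminaries}

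Drivers and riders arrive at rates $0<\lambda_d<\lambda_r$. At time $t$ the price is $p(t)$ and there are $N(t)\ge0$ drivers waiting, of whom $n(t)$ are online. A pick-up takes time $\eta(n)=\tau n^{-\alpha}$, where $\tau,\alpha>0$ and $\eta(0)=\infty$. A unit of time costs a driver $c_d>0$ and a rider $c_r\ge0$.\footnote{The SOSS is defined only when $c_d>0$, and YMW's equilibrium conditions cannot hold when $c_d=0$.} Rider values $V$ have a continuous distribution function $F$. We write $\bar F=1-F$ and $\bar F^{-1}(y)=\sup\{x:\bar F(x)\ge y\}$.

\subsection{Dynamics and the Optimal Steady State}

A rider requests a trip when her value is at least the \emph{effective cost} $v(t)=p(t)+c_r\eta(n(t))$. Trips are therefore dispatched at rate $q(t)=\lambda_r\bar F(v(t))$ if $n(t)>0$, and at rate $q(t)=0$ if $n(t)=0$. The pool of drivers evolves by
\begin{equation}\label{eq:dynamics}
  \dot N(t)=\lambda_d-q(t).
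\end{equation}

In a steady state all drivers are online and $q=\lambda_d$, so the effective cost is $v^*=\bar F^{-1}(\lambda_d/\lambda_r)$. With $n$ drivers, social welfare per trip is $\E[V\mid V\ge v^*]-K(n)$, where
\begin{equation}\label{eq:K}
  K(n)=(c_r+c_d)\,\eta(n)+\frac{c_d\,n}{\lambda_d}
\end{equation}
is the \emph{time cost of a trip}: the pick-up cost of both parties plus the driver's cost of waiting for a dispatch. The SOSS $(p^*,n^*)$ is the steady state of highest welfare. Thus $n^*$ is the minimizer of $K$ on $(0,\infty)$, and $p^*=v^*-c_r\eta(n^*)$. A driver's payoff at the SOSS is
\begin{equation}\label{eq:ustar}
  u^*=p^*-c_d\eta(n^*)-\frac{c_d\,n^*}{\lambda_d}=v^*-K(n^*).
\end{equation}

\subsection{Price Adjustment}

The platform steers towards the SOSS. It raises the price at rate $\ell_+>0$ when the state $(p,n)$ is below a certain switching curve, and lowers it at rate $\ell_->0$ when the state is above. Our proofs hold whatever this curve is, so we do not specify it.

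\section{Stable Price Cycles}

Under the \emph{threshold strategy} $\sigma_{\bar p,\plow}$, drivers log off when the price falls to $\plow$ and log on when it rises to $\bar p>\plow$. One period of the resulting \emph{price cycle} consists of two phases:
\begin{itemize}
  \item an \emph{offline phase} $[t_0,t_1)$, in which $n=0$ and $p$ rises from $\plow$ to $\bar p$ at rate $\ell_+$;
  \item an \emph{online phase} $[t_1,t_2)$, in which $n=N$ and $p$ falls from $\bar p$ to $\plow$ at rate $\ell_-$.
\end{itemize}
We write
\[
  T=t_2-t_0,\qquad D=t_1-t_0,\qquad k=\frac{T}{t_2-t_1}=1+\frac{\ell_-}{\ell_+}>1 .
\]

A single driver has no effect on $p$ or $N$. Online drivers are equally likely to be dispatched, so her opportunities for a trip, which we call \emph{offers}, form a Poisson process of intensity $\rho(t)=q(t)/n(t)$, with $\rho(t)=0$ when $n(t)=0$.\footnote{One may instead let a lone online driver be dispatched with an infinite pick-up time. Such a trip has payoff $-\infty$, so it plays no part in a profitable deviation.} Taking an offer at time $t$ gives her the \emph{net payoff}
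\[
  r(t)=p(t)-c_d\,\eta(N(t)).
\]
A \emph{strategy} is a measurable function $\sigma:\mathbb R\to[0,1]$, where $\sigma(t)$ is the probability that she is online, and so takes an offer, at time $t$. If she is waiting at time $t$, her dispatch time $\theta$ has hazard rate $\sigma\rho$ on $(t,\infty)$, and her \emph{continuation payoff} is
\[
  u(t,\sigma)=\E\big[r(\theta)-c_d(\theta-t)\big].
\]
This is $-\infty$ if $\E[\theta]=\infty$. Since offers arrive only in online phases, the threshold strategy takes the first offer.

\begin{definition}[Stable price cycle; YMW]
A price cycle is \emph{stable} if it satisfies:
\begin{enumerate}[label=(C\arabic*)]
  \item\label{C1} (market clearing) $\int_{t_0}^{t_2}q(t)\dd t=\lambda_dT$, so that $N(t_2)=N(t_0)$ and the cycle repeats with period $T$;
  \item\label{C2} (driver best response) $u(t,\sigma)\le u(t,\sigma_{\bar p,\plow})$ for all $t$ and all strategies $\sigma$.
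\end{enumerate}
\end{definition}

\begin{example}[YMW's asymmetric cycle]\label{ex:running}
Let $\lambda_d=1$, $\lambda_r=5$, $\eta(n)=2/\sqrt n$, $c_d=0.08$, $c_r=0$, and let $V$ be uniform on $[0,1]$. Then $n^*=1$, $p^*=v^*=0.8$ and $u^*=0.56$. Take $(\ell_+,\ell_-)=(0.2,0.1)$, $(\plow,\bar p)=(0.5,0.9)$ and $(t_0,t_1,t_2)=(0,2,6)$. With $N(0)=2.5$, the online phase has
\[
  p(t)=1-\frac{t-1}{10},\qquad q(t)=\frac{t-1}{2},\qquad N(t)=\frac{19-(t-3)^2}{4}\in[2.5,\,4.75].
\]
Since $\int_2^6q(t)\dd t=6$, the cycle clears the market.
\end{example}

\section{Existence and Cost of Stable Price Cycles}

We begin with the sufficient condition for stability. Following YMW, let
\[
  h(t)=r(t)-\frac{c_d}{\rho(t)},
\]
with $h(t)=-\infty$ when $\rho(t)=0$. This is what an online driver would expect to earn if the market were frozen at time $t$.

\begin{theorem}\label{thm:equilibrium}
A market-clearing price cycle is stable if
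\begin{align}
  \dot r(t)&\le c_d\quad\text{for all }t\in(t_1,t_2), \tag{C2.1}\label{C21}\\
  r(t_0)+c_dD&\ge\sup_{t\in(t_1,t_2)}h(t). \tag{C2.2}\label{C22}
\end{align}
\end{theorem}

With strict inequalities, this is Theorem~4.2 of YMW. Each condition removes one reason to let an offer pass. By \eqref{C21}, a later offer in the same online phase is not worth the wait. By \eqref{C22}, neither is an offer in a later phase.

\begin{proof}
The two conditions require $r$ to be finite on $(t_1,t_2)$ and at $t_0$, and $N$ increases on $[t_0,t_1]$. So $N$ is positive throughout, $r$ is continuous, and $\rho$ is bounded. Fix a strategy $\sigma$.

\emph{Step 1: $u(t_2,\sigma)\le r(t_2)$.} Start at time $t_2$; we may assume $\E[\theta]<\infty$. Let $S(s)=\Pr[\theta>s]$. The dispatch time has density $\sigma\rho S$, which vanishes before $t_2+D$. Hence
\[
  \E\Big[\frac1{\rho(\theta)}\Big]\le\int_{t_2+D}^\infty S(s)\dd s=\E[\theta-t_2]-D .
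\]
By this inequality, periodicity and \eqref{C22},
\[
  u(t_2,\sigma)\le\E[h(\theta)]-c_dD\le r(t_0)=r(t_2).
\]

\emph{Step 2: $u(s,\sigma)\le r(s)$ for $s\in[t_1,t_2)$.} By \eqref{C21},
\[
  r(x)-c_d(x-s)\le r(s)\qquad\text{for all }x\in[s,t_2].
\]
So a driver who starts at $s$ and is dispatched before $t_2$ gets at most $r(s)$. If she is still waiting at $t_2$, her conditional expected payoff is $u(t_2,\sigma)-c_d(t_2-s)$. By Step~1 and the case $x=t_2$, this too is at most $r(s)$. As $\sigma$ is arbitrary and the cycle is periodic, the bound holds in every online phase.

\emph{Step 3: the first offer should be taken.} Start at any time $t$, and let $s$ be the random time of the first offer. It lies in an online phase, and it has finite mean because $\rho$ is periodic with positive integral. Conditioning on $s$ and using Step~2,
\begin{align*}
  u(t,\sigma)&=\E\big[\sigma(s)\,r(s)+(1-\sigma(s))\,u(s,\sigma)-c_d(s-t)\big]\\
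  &\le\E\big[r(s)-c_d(s-t)\big]=u(t,\sigma_{\bar p,\plow}).\qedhere
\end{align*}
\end{proof}

\begin{excont}[Continued]
On $(2,6)$ we have $\dot N\le1/2$, so $\dot r=-0.1+0.08\,\dot N N^{-3/2}<0$. From $2.5\le N\le4.75$ and the AM--GM inequality,
\[
  h(t)\le1-\frac{t-1}{10}-0.07-\frac{0.4}{t-1}\le0.53<0.66-\frac{0.16}{\sqrt{2.5}}=r(t_0)+c_dD .
\]
The cycle is therefore stable.
\end{excont}

We now turn to what a cycle costs the drivers. A market-clearing cycle serves $\lambda_dT$ trips per period, as many as the SOSS does in the same time. Comparing total payoffs is thus the same as comparing $u^*$ with the \emph{average driver payoff}
\begin{equation}\label{eq:ubar}
  \bar u=\frac1{\lambda_dT}\left(\int_{t_1}^{t_2}q(t)\,r(t)\dd t-c_d\int_{t_0}^{t_2}N(t)\dd t\right).
\end{equation}
Let $v^\circ=\bar F^{-1}(k\lambda_d/\lambda_r)$ be the effective cost at which demand is $k$ times the arrival rate of drivers. Since $k>1$ and $F$ is continuous, $v^\circ<v^*$.

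\begin{theorem}\label{thm:payoff}
Suppose $1/\bar F$ is convex on the interval where $\bar F>0$. Then every market-clearing price cycle satisfies
\[
  \bar u\le u^*-(v^*-v^\circ)<u^*.
\]
In particular, every stable price cycle gives drivers a lower total payoff than the SOSS.
\end{theorem}

Theorem~4.3 of YMW is the last sentence, under the additional density condition
\begin{equation}\label{eq:dense}
  k>\frac{\bar F(p^*-c_d\eta(n^*))}{\bar F(p^*+c_r\eta(n^*))}.
\end{equation}
Their own example shows that dropping this condition covers more stable cycles.

\begin{excont}[Continued]
Here $k=1.5$, while the right side of \eqref{eq:dense} is $0.36/0.2=1.8$, so the density condition fails. Theorem~\ref{thm:payoff} applies with $v^\circ=0.7$ and gives $\bar u\le0.46<0.56=u^*$. The value computed by YMW is $\bar u\approx0.2584$.
\end{excont}

\begin{proof}[Proof of Theorem~\ref{thm:payoff}]
For a function $f$ of time, let
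\[
  \avg{f}=\frac1{\lambda_dT}\int_{\{t\in[t_0,t_2)\,:\,q(t)>0\}}f(t)\,q(t)\dd t
\]
be its average over the trips of one period. By \ref{C1}, this is the expectation under a probability measure. The measure is carried by times in $[t_1,t_2)$ at which $n=N>0$.

Multiply \eqref{eq:dynamics} by $N$ and integrate over a period. The left side gives $\frac12N(t_2)^2-\frac12N(t_0)^2=0$, so
\begin{equation}\label{eq:conservation}
  \int_{t_0}^{t_2}N(t)\dd t=T\avg{N}.
\end{equation}
Substitute this into \eqref{eq:ubar}. Since $p=v-c_r\eta(N)$ on every trip and $n^*$ minimizes $K$,
\begin{equation}\label{eq:split}
  \bar u=\avg{p-c_d\eta(N)-\frac{c_dN}{\lambda_d}}=\avg{v-K(N)}\le\avg{v}-K(n^*).
\end{equation}
By Jensen's inequality,\footnote{The mean $\avg v$ is finite: $v\ge\plow$, the convex function $1/\bar F$ grows at least linearly, and $\avg{1/\bar F(v)}$ is finite by the last two steps of \eqref{eq:jensen}.}
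\begin{equation}\label{eq:jensen}
  \frac1{\bar F(\avg v)}\le\avg{\frac1{\bar F(v)}}=\avg{\frac{\lambda_r}{q}}\le\frac{\lambda_r(t_2-t_1)}{\lambda_dT}.
\end{equation}
That is, $\bar F(\avg v)\ge k\lambda_d/\lambda_r$, and so $\avg v\le v^\circ$. Now \eqref{eq:split} and \eqref{eq:ustar} give $\bar u\le v^\circ-K(n^*)=u^*-(v^*-v^\circ)$.
\end{proof}

\section{Ruling Out Price Cycles}

The same number $v^\circ$ governs YMW's remaining theorem, on price floors. Its proof is already short, and we include their argument only for completeness.

\begin{proposition}[YMW, Theorem 5.1]
If $\ell_-/\ell_+>(\lambda_r/\lambda_d)\bar F(p^*)-1$, then $v^\circ<p^*$. Any price floor in $(v^\circ,p^*)$ keeps the SOSS feasible and excludes all stable price cycles.
\end{proposition}

\begin{proof}
The hypothesis says that $\bar F(p^*)<k\lambda_d/\lambda_r$, so $v^\circ<p^*$. In any cycle $v\ge\plow$, so \ref{C1} gives $\lambda_dT\le\lambda_r\bar F(\plow)(t_2-t_1)$. Hence $\plow\le v^\circ$, which the floor forbids.
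\end{proof}

\section{Discussion \& Concluding Remarks}

Equation \eqref{eq:split} explains why drivers lose. On average, a driver receives the rider's effective cost minus the time cost of the trip. A cycle cannot improve the second term, which the SOSS already minimizes. It strictly worsens the first, because the same number of trips must be sold in less time. The identity \eqref{eq:conservation} behind this decomposition has a simple reading as well. Total waiting time does not depend on the order of dispatch, and under first-in, first-out dispatch a driver who leaves at time $t$ has waited exactly $N(t)/\lambda_d$.

Neither Theorem~\ref{thm:equilibrium} nor Theorem~\ref{thm:payoff} uses the linearity of the price path. With $k=T/(t_2-t_1)$, both proofs apply to any continuous periodic price. In particular, when $1/\bar F$ is convex, no change in the rule for adjusting prices can make such a cycle better for drivers than the SOSS. The payoff argument does rely on drivers arriving at a constant rate and staying until dispatched, and it does not cover markets in which entry responds to earnings.

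\end{document}
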